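\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pf}{\noindent{\em Proof. }}

\begin{document}

\title{\bf The Homotopy Classification and the Stability
of Pinched Elliptic Operators of First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first-order elliptic operators in $n$ variables for which the
ratio of the least singular value of the symbol to the greatest exceeds
$(n-1)/(n+1)$. We classify them without stabilization and within the class
of differential operators: their symbols retract canonically onto Dirac
symbols. The constant cannot be lowered below $(n-2)/n$. We also give
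applications to boundary value problems and to division algebras.
\end{abstract}

{\bf Keywords}: elliptic systems, homotopy classification, Dirac operator,
Rarita--Schwinger operator, stability of the Clifford relations, division
algebras

\vspace{3mm}

{\bf 2020 AMS classification}: Primary 58J05, Secondary 35J46, 15A66, 17A35

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper concerns Gelfand's problem \cite{Gel} of describing the homotopy
classes of elliptic differential systems. $K$-theory solves it after two
relaxations: one may add trivial summands, and one may pass through
pseudodifferential operators \cite{AS}. When the order and the size of the
system are fixed, little is known beyond the case of two variables. For
order one the model operators are those of Dirac type, whose symbols satisfy
the Clifford relations and are classified by Clifford modules \cite{ABS}.
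However, not every first-order elliptic operator can be deformed to a model
one. The question is therefore how badly the Clifford relations may fail
before new homotopy classes appear. We measure the failure by the ratio
\[
\delta(\sigma)=\frac{\min|\sigma(\xi)v|}{\max|\sigma(\xi)v|},
\qquad |\xi|=|v|=1 .
\]
It is positive exactly for elliptic symbols and equals one exactly for
multiples of Dirac symbols.

The closest earlier results belong to quantum information theory. Slofstra
\cite{Slo} showed that $n$ matrices satisfying the Clifford relations
pairwise, with an error $\varepsilon\le cn^{-2}$, can be corrected by moving
each of them by $O(n\varepsilon)$. For the related system of relations of $n$
qubits, Chao, Reichardt, Sutherland, and Vidick \cite{CRSV} proved this for
$\varepsilon\le c/n$ and showed that the order $n\varepsilon$ is optimal.
Their pairwise hypothesis is weaker than a bound on $\delta$, but the
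conclusion also concerns each generator separately. For a unit linear
combination it gives only $O(n^{3/2}\varepsilon)$, and hence an elliptic
homotopy only for $\varepsilon=O(n^{-3/2})$. Moreover, the generators are
corrected one after another, so the construction depends on a basis and does
not carry over to manifolds.

The paper is organized as follows.

The first part contains the classification. We call a symbol in $n$ variables
{\em pinched} if
\[
\delta(\sigma)>\delta_n=\frac{n-1}{n+1}.
\]
The main result is that the space of pinched symbols of any given size admits
an equivariant deformation retraction
\[
{\rm Pinch}\longrightarrow{\rm Dirac},\qquad \sigma\longmapsto\sigma_\infty .
\]
The retraction is given by a cubic ordinary differential equation, which we
study by the maximum principle in the manner of Hamilton \cite{Ham}. If the
symbol has norm one, then the estimate
\begin{equation}\label{intro1}
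\|\sigma(\xi)-\sigma_\infty(\xi)\|\le
\log\frac{1-\delta_n}{\delta(\sigma)-\delta_n}
\end{equation}
holds for all unit covectors $\xi$ at once.

Next we show that these results are close to optimal. Let $\delta_n^*$ be the
best constant above which all symbols can be deformed to Dirac symbols (for
odd $n$, in the self-adjoint class). The Rarita--Schwinger operator gives
\begin{equation}\label{intro2}
\frac{n-2}{n}\le\delta_n^*\le\frac{n-1}{n+1},\qquad\mbox{so that}\qquad
\delta_n^*=1-\frac2n+O(n^{-2}).
\end{equation}
In particular, there is no pinching constant independent of the dimension. As
$\delta\to1$, the estimate (\ref{intro1}) is also optimal up to a bounded
factor.

In the second part we pass to manifolds. We classify pinched operators, write
their index in terms of two twisting bundles, and construct local elliptic
boundary conditions of order zero. Finally, for real division algebras the
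pinching constant can be improved: every eight-dimensional algebra with
$\delta\ge1/\sqrt3$ deforms canonically to an isotope of the octonions.

Two questions are not settled here. We do not determine $\delta_n^*$ within
the interval (\ref{intro2}), whose length is $2/(n^2+n)$. We also do not know
whether the statement about division algebras holds with no restriction
on $\delta$.

\section{Symbols of first-order operators}

\subsection{Basic definitions}

Let $V$ be a Euclidean space of dimension $n\ge2$. Let $E,F$ be real or
complex inner product spaces of the same finite dimension $N$. A {\em symbol}
of size $N$ is an $\R$-linear mapping $\sigma:V\to{\rm Hom}(E,F)$.

It is convenient to work with {\em self-adjoint symbols}, that is, linear
mappings $A$ from $V$ to the self-adjoint operators on a finite-dimensional
inner product space $H$. An arbitrary symbol $\sigma$ is identified with
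\begin{equation}\label{double}
A(\xi)=\begin{pmatrix}0&\sigma(\xi)^*\\ \sigma(\xi)&0\end{pmatrix}
\quad\mbox{on }H=E\oplus F .
\end{equation}
The self-adjoint symbols of this form are those that anticommute with
$\Gamma=1_E\oplus(-1_F)$. We call them {\em odd}. Put
\[
m(A)=\min|A(\xi)v|,\qquad M(A)=\|A\|=\max|A(\xi)v|,\qquad
\delta(A)=\frac{m(A)}{M(A)},
\]
where $|\xi|=|v|=1$. Since $\dim E=\dim F$, these numbers are the same for
$\sigma$ and for the symbol (\ref{double}).

\begin{definition}
{\em A symbol is} elliptic {\em if $m(A)>0$, and} pinched {\em if
$\delta(A)>\delta_n=(n-1)/(n+1)$. It is a} Dirac symbol {\em if
$m(A)=M(A)=1$, that is, $A(\xi)^2=|\xi|^2$.}
\end{definition}

We recall some facts from \cite{ABS}. Dirac symbols are Clifford module
structures on $H$, and odd Dirac symbols are graded ones. Each of them is an
orthogonal sum of irreducible symbols, of which there are finitely many types.
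Consequently, the Dirac symbols on $H$ form finitely many orbits of the
isometry group of $H$, and so they form a compact submanifold. The same is
true of odd Dirac symbols. In the complex case, put $\nu_n=2^{[(n-1)/2]}$.

\begin{enumerate}
\item Let $n$ be even. An elliptic symbol $\sigma$ has a {\em degree}, its
class in $\pi_{n-1}(GL(\infty,\C))=\Z$. There are two irreducible Dirac
symbols. They are adjoint to each other and have size $\nu_n$ and
degrees $\pm1$.

\item Let $n$ be odd. There is one irreducible Dirac symbol $\sigma$, of size
$\nu_n$. A self-adjoint elliptic symbol $A$ has a {\em degree}, the class of
its positive spectral subbundle in $\widetilde K(S^{n-1})=\Z$. There are two
irreducible self-adjoint Dirac symbols $\pm\gamma$, with $\dim H=\nu_n$ and
degrees $\pm1$.
\end{enumerate}
In both cases the degree is additive and homotopy invariant.

\subsection{Example}\label{RS}

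Let $n\ge3$, and let $\gamma$ be an irreducible complex self-adjoint Dirac
symbol on the spinor space $S$. For even $n$, it is odd with respect to
$S=S^+\oplus S^-$. We normalize the degree so that $\deg\gamma=1$. Given an
orthonormal basis $e_1,\dots,e_n$ of $V$, consider the isometric embedding
\[
\iota:S\to S\otimes V,\qquad
\iota s=\frac1{\sqrt n}\sum_j\gamma(e_j)s\otimes e_j .
\]
The {\em Rarita--Schwinger symbol} $R$ is the compression of $\gamma\otimes1$
to $(\iota S)^\perp$. The following computation is standard (cf.~\cite{HS}).
Since $\sum_j\gamma(e_j)\gamma(\xi)\gamma(e_j)=(2-n)\gamma(\xi)$, we have
\begin{equation}\label{block}
\gamma(\xi)\otimes1=
\begin{pmatrix}R(\xi)&T(\xi)\\T(\xi)^*&-\theta\gamma(\xi)\end{pmatrix},
\qquad\theta=\frac{n-2}n,
\end{equation}
on $(\iota S)^\perp\oplus\iota S$. For $|\xi|=1$, this matrix is an
involution, and hence
\[
R^2=1-TT^*,\qquad T^*T=1-\theta^2,\qquad RT=\theta T\gamma .
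\]
Thus $R(\xi)^2$ has the eigenvalue $\theta^2$ with multiplicity $\dim S$ and
the eigenvalue $1$ with multiplicity $(n-2)\dim S$. Therefore,
\begin{equation}\label{RSdelta}
\delta(R)=\frac{n-2}{n}.
\end{equation}

Multiply the off-diagonal entries in (\ref{block}) by $s\in[0,1]$. The square
of the resulting matrix is $(R^2+s^2TT^*)\oplus(\theta^2+s^2T^*T)$, so we
obtain an elliptic homotopy from $\gamma\otimes1$ to $R\oplus(-\theta\gamma)$.
The second summand has degree $-1$. For odd $n$ this is due to the sign, and
for even $n$ it is because $\iota$ reverses the grading. Hence
\begin{equation}\label{RSdeg}
\deg R=n+1,\qquad\mbox{while $R$ has size }(n-1)\nu_n .
\end{equation}

\section{The homotopy classification of pinched symbols}

\subsection{The evolution equation}

Write $\{P,Q\}=PQ+QP$. The failure of the Clifford relations for a
self-adjoint symbol $A$ is described by the symmetric bilinear form
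\[
G(\xi,\eta)=\langle\xi,\eta\rangle-\frac12\{A(\xi),A(\eta)\}.
\]
On the space of self-adjoint symbols we consider the equation
\begin{equation}\label{flow}
\frac{dA}{dt}=\Phi(A),\qquad
\Phi(A)(\xi)=\sum_{j=1}^n\{A(e_j),G(e_j,\xi)\}.
\end{equation}
This is the descending gradient flow of
$\frac12\sum_{j,k}{\rm tr}\,G(e_j,e_k)^2$. The field $\Phi$ does not depend
on the orthonormal basis and commutes with the isometries of $V$ and $H$. It
vanishes at Dirac symbols. It has only terms of degrees one and three in $A$,
so it is tangent to the space of odd symbols.

\begin{lemma}\label{speed}
If $M(A)\le1$, then $\|\Phi(A)\|\le(n+1)(1-m(A)^2)$.
\end{lemma}

\pf Put $\Delta=1-m(A)^2$. Then $0\le G(\xi,\xi)\le\Delta$ for every unit
$\xi$. For orthonormal $\xi,\eta$ and $\zeta_\pm=(\xi\pm\eta)/\sqrt2$, we have
\[
2G(\xi,\eta)=G(\zeta_+,\zeta_+)-G(\zeta_-,\zeta_-),
\]
whence $\|G(\xi,\eta)\|\le\Delta/2$. Choose the basis in (\ref{flow}) with
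$e_1=\xi$. The first term has norm at most $2\Delta$, and each of the other
$n-1$ terms has norm at most $\Delta$. The lemma follows.

\medskip

Now let $A(\xi)v=\lambda v$, where $|\xi|=|v|=1$. Take $e_1=\xi$ and put
$w_j=A(e_j)v$. Then
\[
G(\xi,\xi)v=(1-\lambda^2)v,\qquad
G(e_j,\xi)v=-\frac12(A(\xi)+\lambda)w_j\quad(j\ge2).
\]
This gives the basic identity
\begin{equation}\label{basic}
\langle\Phi(A)(\xi)v,v\rangle=2\lambda(1-\lambda^2)
-\sum_{j=2}^n\langle(A(\xi)+\lambda)w_j,w_j\rangle .
\end{equation}

\subsection{Estimates for the extreme singular values}

Let $A_t$ be a solution of (\ref{flow}). The functions $m(t)=m(A_t)$ and
$M(t)=M(A_t)$ are locally Lipschitz. Since $A_t(-\xi)=-A_t(\xi)$, each of the
numbers $\lambda=m(t)$, $\lambda=M(t)$ is an eigenvalue of $A_t(\xi)$ for some
unit $\xi$. Let $v$ be a corresponding unit eigenvector.

If $\lambda>0$ and the function in question is differentiable at $t$, then
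{\em its derivative is given by} (\ref{basic}). Indeed, the difference between
$|A_s(\xi)v|$ and this function has an extremum at $s=t$, and the derivative
of $|A_s(\xi)v|$ at $s=t$ is $\langle\Phi(A_t)(\xi)v,v\rangle$.

For $\lambda=M$, the operator $A(\xi)+\lambda$ is nonnegative. Hence
\begin{equation}\label{Mdot}
M'\le2M(1-M^2)
\end{equation}
almost everywhere. For $\lambda=m$, this operator has no definite sign, and we
use the second variation at the minimum.

\begin{lemma}\label{second}
Suppose that $M(A)\le1$, $0<m=m(A)<1$, and $A(\xi)v=mv$ with $|\xi|=|v|=1$.
Let $\eta\perp\xi$ be a unit vector, and put $w=A(\eta)v$. Then
\begin{equation}\label{var}
|w|^2-m^2+2\,{\rm Re}\langle(A(\xi)+m)w,h\rangle
+\langle(A(\xi)^2-m^2)h,h\rangle\ge0
\end{equation}
for all $h\in H$, and
\begin{equation}\label{loss}
\langle(A(\xi)+m)w,w\rangle\le(1-m)(1-m^2).
\end{equation}
\end{lemma}

\pf The polynomial
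\[
\varphi(s)=|A(\xi+s\eta)(v+sh)|^2-m^2(1+s^2)|v+sh|^2,\qquad s\in\R,
\]
is nonnegative and vanishes at $s=0$. Hence its coefficient of $s^2$ is
nonnegative. We have
\[
A(\xi+s\eta)(v+sh)=mv+s(w+A(\xi)h)+s^2A(\eta)h,
\]
so this coefficient equals
\[
|w+A(\xi)h|^2+2m\,{\rm Re}\langle w,h\rangle-m^2-m^2|h|^2 .
\]
This is the left-hand side of (\ref{var}).

Write $w=w_++w_-$ according to the positive and negative spectral subspaces of
$A(\xi)$, and put $q=\langle(A(\xi)+m)w_+,w_+\rangle$. On the positive
subspace, $m\le A(\xi)\le1$, and so
\[
A(\xi)^2-m^2\le(1-m)(A(\xi)+m).
\]
Substituting $h=-w_+/(1-m)$ into (\ref{var}) and using $|w|\le1$, we obtain
\[
0\le1-m^2-\frac{2q}{1-m}+\frac q{1-m},
\]
that is, $q\le(1-m)(1-m^2)$. On the negative subspace, $A(\xi)+m\le0$. This
proves (\ref{loss}).

\medskip

It follows from (\ref{basic}) and (\ref{loss}) that, as long as $M\le1$ and
$m>0$,
\begin{equation}\label{mdot}
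m'\ge(1-m^2)\bigl(2m-(n-1)(1-m)\bigr)=(n+1)(1-m^2)(m-\delta_n)
\end{equation}
almost everywhere. If $m=1$, then the solution is stationary and
(\ref{mdot}) is trivial.

\begin{proposition}\label{conv}
Let $M(A)\le1$ and $m(A)>\delta_n$. The solution of {\em(\ref{flow})} with
$A_0=A$ exists for all $t\ge0$, satisfies $M(A_t)\le1$ and $m(A_t)\ge m(A)$,
and converges to a Dirac symbol $A_\infty$. Moreover,
\begin{equation}\label{tail}
\|A_t-A_\infty\|\le\log\frac{1-\delta_n}{m(A_t)-\delta_n},
\end{equation}
and $A_t$ is jointly continuous in $A$ and $t\in[0,\infty]$.
\end{proposition}

\pf By (\ref{Mdot}), the function $M$ decreases on any interval where $M>1$.
Hence it never exceeds $1$, and the solution, being bounded, exists for all
$t\ge0$. By (\ref{mdot}), the function $m$ is nondecreasing as long as
$m>\delta_n$, and therefore for all $t$. Using (\ref{mdot}) once more, we
obtain
\begin{equation}\label{exp}
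1-m(t)\le e^{-(n+1)(m(0)-\delta_n)t}.
\end{equation}
Lemma~\ref{speed} and (\ref{mdot}) give
\[
\left\|\frac{dA_t}{dt}\right\|\le(n+1)(1-m^2)\le\frac{m'}{m-\delta_n}.
\]
Integrating from $t$ to $\infty$, we see that the limit exists and satisfies
(\ref{tail}). It is a Dirac symbol, since $m(A_\infty)=1\ge M(A_\infty)$. By
(\ref{tail}) and (\ref{exp}), the convergence is uniform on each set
$\{M\le1,\ m\ge d\}$ with $d>\delta_n$. This gives the continuity and
completes the proof.

\subsection{Main theorems}

\begin{theorem}\label{main}
{\em(the retraction onto Dirac symbols)}
The space of pinched self-adjoint symbols on $H$, real or complex, admits a
strong deformation retraction onto the space of Dirac symbols. The deformation
commutes with the isometries of $V$ and $H$, and $\delta$ never falls below
its initial value. The same is true of the space of pinched symbols
$\sigma:V\to{\rm Hom}(E,F)$.
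\end{theorem}

\pf First apply the homotopy $A\mapsto M(A)^{-s}A$, $s\in[0,1]$. It preserves
$\delta$, fixes Dirac symbols, and ends at a symbol with $M=1$ and
$m=\delta(A)$. Then apply Proposition~\ref{conv}. Along the flow,
$\delta(A_t)\ge m(A_t)\ge\delta(A)$. Both steps are equivariant and preserve
odd symbols. The theorem is proved.

\begin{theorem}\label{stab}
{\em(the stability of the Clifford relations)}
If $\sigma$ is pinched and $\|\sigma\|=1$, then the Dirac symbol
$\sigma_\infty$ satisfies
\[
\|\sigma-\sigma_\infty\|\le
-\log\Bigl(1-\frac{n+1}2\,(1-\delta(\sigma))\Bigr).
\]
\end{theorem}

\pf This is (\ref{tail}) for $t=0$, since $1-\delta_n=2/(n+1)$.

\begin{corollary}
{\em(the homotopy classification of pinched systems)}
Complex pinched symbols of size $N$ exist exactly for $N=k\nu_n$, $k\ge1$.
\begin{enumerate}
\item For even $n$, their space has $k+1$ connected components. They are
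distinguished by the degree $p-q$, where $p,q\ge0$ and $p+q=k$, and are
homotopy equivalent to
\[
\bigl(U(N)\times U(N)\bigr)/\bigl(U(p)\times U(q)\bigr).
\]
\item For odd $n$, their space is connected and homotopy equivalent to
$\bigl(U(N)\times U(N)\bigr)/U(k)$.
\end{enumerate}
In particular, pinched symbols of the same size that are stably homotopic as
continuous symbols are homotopic as linear symbols of that size.
\end{corollary}

\pf By Theorem~\ref{main}, it suffices to consider Dirac symbols. These form
finitely many orbits of the compact connected group $U(N)\times U(N)$, indexed
by the multiplicities of the irreducible summands. The stabilizers are given
by Schur's lemma.

\section{Sharpness of the estimates}

\subsection{The pinching constant}

For even $n$, let $\delta_n^*$ be the infimum of the numbers $d$ such that
every complex symbol with $\delta>d$, of any size, is homotopic to a Dirac
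symbol through elliptic symbols. For odd $n$, define $\delta_n^*$ in the same
way in the class of self-adjoint symbols.

\begin{theorem}
For $n\ge3$, one has
\[
\frac{n-2}{n}\le\delta_n^*\le\frac{n-1}{n+1}.
\]
\end{theorem}

\pf The upper bound is Theorem~\ref{main}. A Dirac symbol of size
$(n-1)\nu_n$ has $n-1$ irreducible summands, so its degree is at most $n-1$.
By (\ref{RSdeg}), the Rarita--Schwinger symbol is not homotopic to such a
symbol. The lower bound now follows from (\ref{RSdelta}).

\subsection{The stability constant}

As $\delta\to1$, the bound in Theorem~\ref{stab} is asymptotic to
$\frac{n+1}2(1-\delta)$. A factor of order $n$ cannot be avoided. The
following example adapts the one given for qubits in \cite{CRSV}. What has to
be added is the estimate of $\delta$, which involves all covectors.

\begin{proposition}
Let $k=[n/2]$. There are symbols $\sigma_t$ of norm one, defined for small
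$t>0$, such that $1-t\le\delta(\sigma_t)<1$ and
\[
\liminf_{t\to0}\frac{{\rm dist}(\sigma_t,{\rm Dirac})}{1-\delta(\sigma_t)}
\ge\frac k2 .
\]
\end{proposition}

\pf Take $2n$ anticommuting odd self-adjoint involutions
$\gamma_j,\gamma_j'$, $1\le j\le n$, on a graded complex space. Extend them
linearly to symbols $\gamma,\gamma'$. The self-adjoint involutions
$Z_j=i\gamma_j\gamma_j'$ commute with each other. Each $Z_j$ anticommutes with
$\gamma_j,\gamma_j'$ and commutes with the other generators. Put
\[
K=Z_1+\dots+Z_k,\qquad K'=Z_{k+1}+\dots+Z_{2k},
\]
and define an odd symbol by
\[
A(e_j)=\gamma_j\cos tK+\gamma_j'\sin tK=\gamma_je^{-itKZ_j}\quad(k<j\le2k),
\]
and by $A(e_j)=\gamma_j$ for the remaining $j$.

1) Let $|\xi|=1$. Let $\xi'$ and $\xi''$ be the components of $\xi$ with
indices $j\le k$ and $k<j\le2k$, respectively. Put
$\beta=(\gamma(\xi'')-i\gamma'(\xi''))/2$. Then $\beta^2=0$,
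$\|\beta\|=|\xi''|$, and $A(\xi'')=e^{itK}\beta+e^{-itK}\beta^*$. Hence
\[
A(\xi)^2-1=\{A(\xi'),A(\xi'')\}=Y+Y^*,\qquad
Y=[\gamma(\xi'),e^{itK}]\,\beta .
\]
The commutator anticommutes with $\beta$, so $Y^2=0$ and $\|Y+Y^*\|=\|Y\|$.
Since $[\gamma(\xi'),K]=2i\gamma'(\xi')$, we have
$\|Y\|\le2t|\xi'||\xi''|\le t$. Consequently,
\[
1\le M(A)\le\sqrt{1+t},\qquad
\delta(A)\ge\sqrt{\frac{1-t}{1+t}}\ge1-t .
\]

2) Put $P=A(e_1)\cdots A(e_k)$ and
\[
Q=A(e_{k+1})\cdots A(e_{2k})=\gamma_{k+1}\cdots\gamma_{2k}\,e^{-itKK'}.
\]
The operator $P$ anticommutes with $K$ and commutes with $K'$. All joint sign
patterns of the $Z_j$ occur, so $KK'$ has the eigenvalue $k^2$. Therefore,
\[
\|PQ-(-1)^kQP\|=2\|\sin tKK'\|\ge2\sin k^2t .
\]
For a Dirac symbol the corresponding expression vanishes. Each of the two
products has $2k$ factors. Hence, if $\sigma_t=A/M(A)$ lies at distance $d$
from a Dirac symbol, then
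\[
4kd\ge2M(A)^{-2k}\sin k^2t .
\]
In particular, $\delta(\sigma_t)<1$. Dividing by $1-\delta(\sigma_t)\le t$ and
letting $t\to0$, we obtain the assertion.

\section{Pinched operators on manifolds}

\subsection{The classification and the index}

Let $X$ be a compact Riemannian manifold of dimension $n\ge2$, possibly with
boundary, and let $E,F$ be Hermitian bundles of the same rank. A first-order
differential operator
\[
D:C^\infty(X,E)\longrightarrow C^\infty(X,F)
\]
is called {\em pinched} if its principal symbol $\sigma_x$ is pinched at each
point $x$, and {\em of Dirac type} if each $\sigma_x$ is a Dirac symbol. The
symbols at different points are not compared, and nothing is assumed about
the size of their derivatives.

\begin{theorem}\label{mfd}
Every pinched operator is homotopic, through pinched differential operators in
the same bundles, to an operator of Dirac type. The latter is unique up to a
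homotopy through operators of Dirac type.
\end{theorem}

\pf Fix a connection on $E$. Every smooth symbol then defines an operator, and
terms of order zero can be deformed linearly. Thus it suffices to deform the
symbols.

Since $m(\sigma_x)$ and $M(\sigma_x)$ are continuous, there is a smooth
function $f$ with
\begin{equation}\label{f}
M(\sigma_x)<f(x)<m(\sigma_x)/\delta_n .
\end{equation}
Deform $\sigma$ to $\sigma/f$ and apply the flow (\ref{flow}) in each fiber.
By equivariance this is well defined, and for finite $t$ it gives a smooth
symbol. By Proposition~\ref{conv}, for large $t$ this symbol is uniformly as
close as we wish to the compact manifold of Dirac symbols. The nearest point
projection onto this manifold, taken in the Hilbert--Schmidt metric, is smooth
and equivariant in a neighborhood of it. The segment joining the symbol to its
projection consists of pinched symbols. This completes the homotopy.

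Now suppose that two operators of Dirac type are joined by a path of pinched
operators. The retraction of Theorem~\ref{main}, applied in each fiber, gives
a path of continuous Dirac symbols with the same endpoints. It is a homotopy
of sections of a smooth fiber bundle, so it can be smoothed with fixed
endpoints. The theorem is proved.

\medskip

Suppose that $n$ is even and $X$ is a spin manifold. Every graded Clifford
module is then a twisted spinor bundle (e.g., see \cite{BGV}). Thus
Theorem~\ref{mfd} assigns to $D$ two vector bundles $W_\pm$, unique up to
isomorphism, such that
\begin{equation}\label{twist}
E=(S^+\otimes W_+)\oplus(S^-\otimes W_-),\qquad
F=(S^-\otimes W_+)\oplus(S^+\otimes W_-),
\end{equation}
and the Dirac symbol is $\gamma\otimes1$. The Atiyah--Singer theorem \cite{AS}
gives the following.

\begin{corollary}
For a pinched operator on a closed even-dimensional spin manifold,
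\[
{\rm ind}\,D=\int_X\widehat A(X)\,({\rm ch}\,W_+-{\rm ch}\,W_-).
\]
\end{corollary}

Every elliptic operator has such a formula with virtual bundles. For a pinched
operator, the $W_\pm$ are actual bundles satisfying (\ref{twist}).

\subsection{Boundary value problems}

Assume now that $\delta(\sigma_x)>n/(n+1)$ at all points. In (\ref{f}) we may
then take $f<(n+1)m(\sigma_x)/n$. For $m\ge n/(n+1)$, the right-hand side of
(\ref{tail}) is at most $\log2$, which is less than $1/\sqrt2$. Hence the
smooth Dirac symbol $c$ constructed in the proof of Theorem~\ref{mfd} can be
chosen so that
\begin{equation}\label{close}
\|\sigma_x/f(x)-c_x\|\le d<1/\sqrt2,\qquad x\in X .
\end{equation}

Let $\nu$ be the inward unit conormal to $\partial X$. For a unit covector
$\xi\perp\nu$, the operator $b(\xi)=i\,c(\nu)^*c(\xi)$ is a self-adjoint
involution on $E$. A {\em chirality} is a self-adjoint involution $\chi$ of
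$E|_{\partial X}$ that anticommutes with all the $b(\xi)$. Such involutions
define the usual local boundary conditions for operators of Dirac type.

\begin{theorem}\label{bvp}
Under the above assumption, for any chirality $\chi$ the boundary value
problem
\[
Du=g,\qquad(1-\chi)u|_{\partial X}=h\in C^\infty(\partial X,\ker(1+\chi))
\]
satisfies the Shapiro--Lopatinskii condition.
\end{theorem}

\pf We may assume that $f=1$. Fix a boundary point and a unit covector
$\xi\perp\nu$. Let $L_+$ be the space of initial values of the bounded
solutions of
\[
-i\sigma(\nu)u'+\sigma(\xi)u=0,\qquad t\ge0 .
\]
By ellipticity, these solutions decay exponentially. We must show that
$1-\chi:L_+\to\ker(1+\chi)$ is an isomorphism.

Since $b(\xi)$ and $\chi$ anticommute, all their eigenspaces have dimension
$N/2$, where $N$ is the rank of $E$. By (\ref{close}), the segment from
$\sigma$ to $c$ consists of elliptic symbols, so $\dim L_+=N/2$ as well. It
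remains to prove injectivity.

Let $\chi u(0)=u(0)$. Then $\langle b(\xi)u(0),u(0)\rangle=0$, and hence
\[
\int_0^\infty|-ic(\nu)u'+c(\xi)u|^2dt=\int_0^\infty|u'+b(\xi)u|^2dt
=\int_0^\infty(|u'|^2+|u|^2)\,dt .
\]
On the other hand, by the equation and (\ref{close}), the first integrand is
at most
\[
d^2(|u'|+|u|)^2\le2d^2(|u'|^2+|u|^2).
\]
Since $2d^2<1$, we conclude that $u=0$. The theorem is proved.

\medskip

An elliptic operator stably admits an elliptic boundary value problem if and
only if the class of its symbol restricts to zero in $K(T^*X|_{\partial X})$.
This restriction is the Atiyah--Bott obstruction (see \cite{AB} and
\cite[Theorem~4]{SSS}). For the operators considered here, the criterion
becomes effective.

\begin{corollary}
Let $X$ be an even-dimensional spin manifold. Suppose that
$\delta(\sigma_x)>n/(n+1)$ everywhere and that $N\ge n\nu_n$. If the
Atiyah--Bott obstruction vanishes, then $D$ itself, without stabilization,
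admits a local elliptic boundary condition of order zero.
\end{corollary}

\pf The obstruction is the image of $([W_+]-[W_-])|_{\partial X}$ under the
Thom isomorphism. If it vanishes, then $W_+$ and $W_-$ are stably isomorphic
over $\partial X$. By (\ref{twist}), their common rank is
$N/(2\nu_n)\ge n/2$. This is in the stable range for the $(n-1)$-dimensional
manifold $\partial X$, so they are isomorphic there to the same bundle $W$.
Then $E|_{\partial X}=S\otimes W$, and $\chi=\gamma(\nu)\otimes1$ is a
chirality. It remains to apply Theorem~\ref{bvp}.

\section{Division algebras}

A real elliptic symbol with $\dim V=\dim E=\dim F=n$ is the same thing as the
multiplication $\xi\cdot v=\sigma(\xi)v$ of a real division algebra. Dirac
symbols correspond to algebras with $|\xi\cdot v|=|\xi||v|$. These are the
orthogonal isotopes of the real numbers, complex numbers, quaternions, and
octonions \cite{Alb}. Topological comparisons of arbitrary division algebras
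with the classical ones were made in \cite{Buc,GWY}. Here we ask for a
deformation through division algebras.

For $n=8$, Theorem~\ref{main} applies when $\delta>7/9$. The equality of the
three dimensions allows us to go considerably further.

\begin{theorem}
Let $2\le n\le8$. The space of real $n$-dimensional division algebras with
$\delta\ge1/\sqrt3$ admits an $O(n)^3$-equivariant strong deformation
retraction onto the space of algebras with $|\xi\cdot v|=|\xi||v|$.
\end{theorem}

\pf We improve the estimate (\ref{mdot}) by taking into account the negative
spectral subspace, which was discarded in Lemma~\ref{second}. We keep the
notation of that lemma and put $\Delta=1-m^2$.

1) The odd operator $A(\xi)$ has an orthonormal eigenbasis consisting of $v$,
$\Gamma v$, and vectors $v_i^\pm$, $1\le i\le n-1$. The eigenvalues are $m$,
$-m$, and $\pm a_i$, where $m\le a_i\le1$. The vector $w=A(\eta)v$ is
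orthogonal to $v$, by (\ref{var}) with $h=\tau v$, $\tau\in\R$. It is
orthogonal to $\Gamma v$, because $\Gamma A(\eta)$ is real and
skew-symmetric. Thus
\[
A(\eta)v=\sum_{i=1}^{n-1}\bigl(p_i(\eta)v_i^++q_i(\eta)v_i^-\bigr),
\]
where $p_i$ and $q_i$ are linear functionals on $\xi^\perp$.

Take $h=\tau v_i^+$ in (\ref{var}). The discriminant of the resulting
polynomial in $\tau$ is nonpositive, which gives
\begin{equation}\label{pi}
(a_i+m)|p_i|^2\le(a_i-m)\Delta .
\end{equation}
In particular, $p_i=0$ if $a_i=m$. Next, take
\[
h=-\sum_{a_i>m}\frac{p_i(\eta)}{a_i-m}\,v_i^+
+\sum_i\frac{q_i(\eta)}{a_i+m}\,v_i^- .
\]
Then (\ref{var}) becomes
\[
\sum_i\frac{2m\,q_i(\eta)^2}{a_i+m}
-\sum_{a_i>m}\frac{2m\,p_i(\eta)^2}{a_i-m}\ge m^2,\qquad|\eta|=1 .
\]
Hence the matrix with the rows $\sqrt{2/(m(a_i+m))}\,q_i$ does not decrease
lengths. This matrix is {\em square}, so its transpose has the same property.
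Therefore,
\begin{equation}\label{qi}
|q_i|^2\ge m(a_i+m)/2 .
\end{equation}

2) Put $s_i=a_i-m\ge0$ and write $y_+=\max(y,0)$. By (\ref{pi}) and
(\ref{qi}), the sum in (\ref{basic}) satisfies
\begin{align*}
\sum_i\bigl((a_i+m)|p_i|^2-(a_i-m)|q_i|^2\bigr)
&\le\sum_is_i\Bigl(\Delta-m^2-\frac{ms_i}2\Bigr)\\
&\le\frac{n-1}{2m}\,(\Delta-m^2)_+^2 .
\end{align*}
If $m^2\ge1/3$, then $y=\Delta/m^2$ lies in $[0,2]$, where
$(y-1)_+^2\le y/2$. Since $n\le8$, we obtain
\[
m'\ge m^3\Bigl(2y-\frac{7}{2}(y-1)_+^2\Bigr)\ge\frac14\,m(1-m^2).
\]

Together with (\ref{Mdot}), this shows that the set
$\{M\le1,\ m\ge1/\sqrt3\}$ is invariant under the flow (the middle expression
remains positive for $m$ slightly less than $1/\sqrt3$). It also shows that
$m\to1$ uniformly on this set. By Lemma~\ref{speed}, we have
$\|dA_t/dt\|\le4(n+1)m'/m$, so the solutions converge uniformly to Dirac
symbols. The argument now ends as in the proof of Theorem~\ref{main}. The
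theorem is proved.

\end{document}
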